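\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[toc,page]{appendix}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{theor}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Hb}{\mathbf H}
\newcommand{\eps}{\epsilon}
\newcommand{\hth}{\widehat\theta}
\newcommand{\tth}{\widetilde\theta}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{\sc Convergence of unmonitored pseudo-linear regression and of the
{\AA}str\"om--Wittenmark regulator in coloured noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pseudo-linear regression estimates a moving average polynomial $C$ by recursive
least squares on its own past prediction errors. Ljung showed in 1977 that
$|C-1|<1$ on the unit circle gives convergence, provided that the recursion is
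assumed or forced to remain stable. We remove this proviso for moving average
models of every order. The unmodified estimator is strongly consistent from any
starting point, even under the weaker condition $|C-1|\le1$, which admits unit
roots. Under the strict inequality it is asymptotically normal and its excess
prediction loss is logarithmic. It follows that the original self-tuning
regulator of {\AA}str\"om and Wittenmark is almost surely optimal in coloured
noise, under the same condition, for all unit-delay plants with known gain and
no zeros. We also prove consistency for all causal, invertible and identifiable
ARMA($p,1$) models. General ARMAX systems are covered when the input is strong
enough or the noise is weakly coloured.
\end{abstract}

\noindent Running title: Pseudo-linear regression without monitoring

\section{Introduction}

Many uses of time series models require the estimates to be updated each time an
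observation arrives. For an autoregression, recursive least squares does this
exactly. A moving average part is harder to handle because its regressors, the
past innovations, are not observed. The oldest remedy, see Panuska (1969),
replaces them with the prediction errors already made by the recursion. This
method is called \emph{pseudo-linear regression} or RML$_1$. The self-tuning
regulator of {\AA}str\"om \& Wittenmark (1973) is an instance of it, because
under that regulator the outputs of the plant are the prediction errors. Those
authors found that if ordinary least squares converges in closed loop, then the
limit gives the minimum variance regulator even when the noise is coloured.
They did not prove that it converges.

Some restriction on the moving average polynomial $C$ is needed, as shown by
Ljung et al.\ (1975). Ljung (1977) found the condition that $1/C-1/2$ be
strictly positive real. His differential equation method needs a boundedness
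hypothesis, which is usually enforced by \emph{monitoring}, that is, by
projecting the estimates into the stability region. See Ljung \& S\"oderstr\"om
(1983), and Hannan (1980) for a related recursion. This leaves the question
whether the algorithm as originally proposed converges under Ljung's condition.
To our knowledge the answer is known only for the invertible MA(1) model, by
Hannan (1976). Cantor \& Findley (2006) also work without monitoring; they
treat possibly misspecified MA(1) models with bounded innovations.

Two neighbouring theories are well developed, and neither answers the question.
\begin{itemize}
\item[-] Solo (1979) replaced the prediction errors by residuals computed
\emph{after} each update. For this different recursion, which often goes by the
same names, the strict positive real condition suffices without monitoring; see
also Lai \& Wei (1986) and Lai \& Ying (1991). With prediction errors, their
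Lyapunov function acquires an extra positive term. That term is harmless when
the leverage of each new observation is small, but this is a property of the
algorithm's own output.
\item[-] Guo \& Chen (1991) proved optimality of the least squares regulator in
\emph{white} noise. Guo (1995) obtained sharp rates, and Liu (2026) treated an
unknown gain without modifying the estimates. In coloured noise, optimality has
been proved after changing the estimator, to a stochastic gradient (Goodwin et
al., 1981) or to Solo's recursion (Guo \& Chen, 1991).
\end{itemize}

We answer the question positively for MA($q$) models of all orders, with or
without exogenous regressors, for ARMA($p,1$) models, and for the
{\AA}str\"om--Wittenmark regulator on plants with arbitrary poles and no zeros.
In the first and third cases the positive real condition need not be strict.
For the remaining ARMAX systems we prove convergence under an additional
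quantitative hypothesis. Whether Ljung's condition alone suffices for them
remains open.

The obstacle is that the estimated filter may become unstable and produce a
burst of errors whose energy is comparable with that of the whole past. We
bound the leverage during a burst by means of a determinant identity of the kind
used in fast least squares algorithms (Sayed, 2008). We then compare the least
squares fit with a \emph{shrunken} version of the true parameter. The gain from
shrinkage exactly offsets the largest possible leverage.

Section~\ref{S2} states the results for a general recursion. Section~\ref{S3}
applies them to ARMAX estimation and to the regulator, and Section~\ref{S4} gives
two examples. Appendix~A contains the proofs of the general theorems, and
Appendix~B verifies their assumptions in the applications.

\section{Pseudo-linear regression for a general model}\label{S2}

\subsection{Some preliminaries}

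Let $\{F_t:t\ge0\}$ be a filtration and $L$ the lag operator. Consider
\begin{equation}\label{model}
Y_t=\beta^Tx_t+C(L)w_t,\qquad C(s)=1+c_1s+\dots+c_qs^q,\qquad t\ge1,
\end{equation}
where $q\ge1$ and $x_t\in\R^r$ is predictable, i.e.\ $F_{t-1}$-measurable. We
allow $r=0$ and $c_q=0$. The parameter $\theta^0=(c_1,\dots,c_q,\beta^T)^T$ is
estimated by
\begin{equation}\label{rec}
\begin{aligned}
\phi_t&=(e_{t-1},\dots,e_{t-q},x_t^T)^T,\qquad& e_t&=Y_t-\hth_{t-1}^T\phi_t,\\
R_t&=R_{t-1}+\phi_t\phi_t^T,& \hth_t&=\hth_{t-1}+R_t^{-1}\phi_te_t .
\end{aligned}
\end{equation}
The vector $\hth_0$, the positive definite matrix $R_0$ and the values $w_t,e_t$
for $1-q\le t\le0$ are arbitrary and $F_0$-measurable. Earlier values are zero.
The excess prediction error and its energy are
$$z_t=e_t-w_t,\qquad Z_n=\sum_{t=1}^nz_t^2 .$$
By \eqref{model}, $z_t$ is predictable. We write $|\cdot|$ for the Euclidean
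norm and $|v|_R^2=v^TRv$.

\subsection{General theory}

We make three standing assumptions.
\begin{description}
\item[$\Hb_{2.1}$] $\{w_t,F_t\}$ is a martingale difference sequence. For some
constants $\nu>2$ and $\sigma>0$, almost surely (a.s.),
$\sup_tE(|w_t|^\nu\mid F_{t-1})<\infty$ and $n^{-1}\sum_{t=1}^nw_t^2\to\sigma^2$.
\item[$\Hb_{2.2}$] $\gamma:=\max_{|s|=1}|C(s)-1|\le1$.
\item[$\Hb_{2.3}$] $x_t=m_t+D(L)w_t+H(L)z_t$. Here $\{m_t\}$ is an a.s.\ bounded
$F_0$-measurable sequence. The series $D(s)=\sum_{j\ge1}D_js^j$ and
$H(s)=\sum_{j\ge1}H_js^j$ have deterministic, geometrically decreasing
coefficients in $\R^r$.
\end{description}
Since ${\rm Re}(1/C)-1/2=(1-|C-1|^2)/(2|C|^2)$, Ljung's condition is $\gamma<1$.
The filter $H$ represents feedback from the recursion to the regressors. We have
\begin{equation}\label{dec}
\phi_t=\phi_t^*+\Psi(L)z_t,
\end{equation}
where $\phi_t^*=(w_{t-1},\dots,w_{t-q},(m_t+D(L)w_t)^T)^T$ and
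$\Psi(s)=(s,\dots,s^q,H(s)^T)^T$. The next two excitation conditions do not
involve the output of the recursion.
\begin{description}
\item[$\Hb_{2.4}$] For a constant $\mu>0$,
$\liminf\lambda_{\min}(n^{-1}\sum_{t=1}^nm_tm_t^T)\ge\mu\sigma^2$ a.s. If $r=0$
the condition is void and we take $\mu=1$.
\item[$\Hb_{2.5}$] For a constant positive definite matrix $\Gamma$,
$$\liminf\lambda_{\min}\Big(n^{-1}\sum_{t=1}^n\phi_t^*\phi_t^{*T}
-\sigma^2\Gamma\Big)\ge0\quad\text{a.s.}$$
We then put $\Lambda=\max_{|s|=1}\Psi(\bar s)^T\Gamma^{-1}\Psi(s)$.
\end{description}

\begin{theor}\label{T1}
Assume $\Hb_{2.1}$--$\Hb_{2.3}$ and one of the following:
\begin{itemize}
\item[(a)] $D=H=0$, and $\Hb_{2.4}$ holds;
\item[(b)] $q=1$, $H=0$, $\gamma<1$, and $\Hb_{2.5}$ holds;
\item[(c)] $\gamma<1$, and $\Hb_{2.4}$ holds with $\mu\ge\mu_0$, where $\mu_0$
is a finite constant depending only on $q,\gamma,D,H$;
\item[(d)] $\Hb_{2.5}$ holds with $4\gamma^2\Lambda<1$.
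\end{itemize}
Then $\hth_n\to\theta^0$ and $Z_n/n\to0$ a.s. If $\gamma<1$, then moreover
$$Z_n=O(\log n),\qquad|\hth_n-\theta^0|^2=O(n^{-1}\log n)\quad\text{a.s.}$$
\end{theor}

Let $\mathbf C$ be the $q\times q$ lower triangular Toeplitz matrix with first
column $(1,c_1,\dots,c_{q-1})^T$. Put $N=\mathbf C^{-1}-I$, so that $N^q=0$.

\begin{theor}\label{T2}
Let $r=0$ and $\gamma<1$. Suppose that $\{w_t,F_t\}$ is a martingale difference
sequence with $E(w_t^2\mid F_{t-1})=\sigma^2>0$ and with $E(w_t^4\mid F_{t-1})$
bounded by a constant. Then
$$n^{1/2}(\hth_n-\theta^0)\stackrel{L}{\to}\mathcal N(0,\Sigma),\qquad
\Sigma=\int_0^1e^{N\log v}\,e^{N^T\log v}\,dv .$$
\end{theor}

\begin{rem}
The matrix $\Sigma$ solves
$(\mathbf C^{-1}-I/2)\Sigma+\Sigma(\mathbf C^{-1}-I/2)^T=I$. Lyapunov equations
of this type are known from the local analysis of pseudo-linear regression, see
Stoica et al.\ (1984). What is new is that the limit holds for \eqref{rec} with
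no assumption of stability or convergence.
\end{rem}

\section{ARMAX models and the self-tuning regulator}\label{S3}

\subsection{Definition and notations}

Throughout this section $\Hb_{2.1}$ and $\Hb_{2.2}$ hold, and
\begin{equation}\label{armax}
A(L)y_t=B(L)u_{t-1}+C(L)w_t,
\end{equation}
where $A(s)=1+a_1s+\dots+a_ps^p$ and $B(s)=b_0+\dots+b_ks^k$. The initial values
are $F_0$-measurable.

\subsection{Estimation in open loop: asymptotic results}

Suppose that $A$ has no zero in $|s|\le1$ and that the input is either absent or
bounded and $F_0$-measurable. Apply \eqref{rec} with $Y_t=y_t$ and
$$x_t=(y_{t-1},\dots,y_{t-p},u_{t-1},\dots,u_{t-k-1})^T,$$
omitting the $u$'s if there is no input. Let $\bar x_t$ be the value of $x_t$ when
the noise is set to zero. We call the input \emph{exciting} if $\bar x_t$
satisfies $\Hb_{2.4}$ for some $\mu>0$.

\begin{theor}\label{T3}
The conclusions of Theorem~\ref{T1} hold in each of these cases:
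\begin{itemize}
\item[(i)] $p=0$, and the input is absent or exciting;
\item[(ii)] $q=1$, $|c_1|<1$, and either the input is exciting, or it is absent,
$a_p\ne0$ and $A,C$ are coprime;
\item[(iii)] $\gamma<1$, and the input is a sufficiently large multiple of a
given exciting input;
\item[(iv)] $\Hb_{2.5}$ holds with $4\gamma^2\Lambda<1$.
\end{itemize}
\end{theor}

\subsection{The {\AA}str\"om--Wittenmark regulator: asymptotic results}

Now $A$ is arbitrary, $B$ has no zero in $|s|\le1$, the gain $b_0$ is known, and
$q\ge p$. Let $\widehat\pi_t$ be the ordinary recursive least squares estimate in
the regression of $y_t-b_0u_{t-1}$ on
$$\phi_t=(y_{t-1},\dots,y_{t-q},u_{t-2},\dots,u_{t-k-1})^T .$$
The regulator is $b_0u_{t-1}=-\widehat\pi_{t-1}^T\phi_t$. The minimum variance
regulator is obtained on replacing $\widehat\pi_{t-1}$ by
$$\pi^0=(c_1-a_1,\dots,c_q-a_q,b_1,\dots,b_k)^T,\qquad a_j=0\text{ for }j>p .$$
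Let $D$ and $H$ have the components $s^j(A-C)/B$ and $s^jA/B$, $1\le j\le k$.
Let $\Gamma$ be the covariance matrix of $(w_{t-1},\dots,w_{t-q},(D(L)w_t)^T)^T$
for a white noise of unit variance, and define $\Lambda$ as above.

\begin{theor}\label{T4}
Suppose that $k=0$, or that $\Gamma$ is invertible and $4\gamma^2\Lambda<1$.
Then, a.s.,
$$\sum_{t=1}^n(y_t^2+u_t^2)=O(n),\qquad\frac1n\sum_{t=1}^ny_t^2\to\sigma^2,
\qquad\widehat\pi_n\to\pi^0 .$$
If $\gamma<1$, then $\sum_{t=1}^n(y_t-w_t)^2=O(\log n)$ a.s. If in addition $k=0$
and the noise is as in Theorem~\ref{T2}, then
$n^{1/2}(\widehat\pi_n-\pi^0)\stackrel{L}{\to}\mathcal N(0,\Sigma)$.
\end{theor}

\section{Some examples}\label{S4}

\subsection{Example 1: second-order and seasonal moving averages}

For an MA(2) model the estimator is strongly consistent when $|c_1|+|c_2|\le1$.
When the inequality is strict, Theorem~\ref{T2} gives
$$\Sigma=\begin{pmatrix}1&c_1\\c_1&1+2c_1^2\end{pmatrix}.$$
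For $C(s)=1+cs^q$, with all $q$ coefficients estimated, consistency holds for
$|c|\le1$. This includes the seasonally overdifferenced series
$y_t=w_t-w_{t-12}$. Its parameter lies on the boundary of the stability region,
so projection onto a compact subset of that region would destroy consistency.

\subsection{Example 2: an unstable plant with a zero}

Take $q=k=1$ and
$$y_t-2y_{t-1}=u_{t-1}-\tfrac12u_{t-2}+w_t+cw_{t-1}.$$
Then $\Lambda=1+3/(2+c)^2$, and Theorem~\ref{T4} applies for all $|c|\le1/3$.

\begin{appendices}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\subsection{Further preliminaries}

Dividing all signals by $\sigma$ and $R_0$ by $\sigma^2$, we take $\sigma=1$. All
order relations are a.s. An unsubscripted $K$ is a finite positive random
constant that does not depend on time. We put
$\langle f,g\rangle_n=\sum_{t=1}^nf_tg_t$ and $\|f\|_n^2=\sum_{t=1}^n|f_t|^2$.
A subscript $J$ in place of $n$ means summation over the set $J$.

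We use three standard consequences of Chow's martingale convergence theorem, see
Hall \& Heyde (1980, Theorems 2.17 and 2.18) and Lai \& Wei (1982, Lemma 2).
\begin{description}
\item[(M1)] If $f_t$ is predictable, then
$\langle f,w\rangle_n=O(1+\|f\|_n^{1+\eps})$ for each $\eps>0$. This holds for
any martingale difference sequence with bounded conditional variances.
\item[(M2)] If $d_t\in[0,1]$ is predictable, then
$\sum_{t=1}^nd_tw_t^2=O(1+\sum_{t=1}^nd_t)$.
\item[(M3)] $\sum_{t=1}^n|w_t|^{\nu'}=O(n)$ for $2<\nu'<\nu$.
\end{description}
By (M1), $n^{-1}\langle L^iw,L^jw\rangle_n\to\delta_{ij}$ and
$\langle m,L^jw\rangle_n=o(n)$. By (M3) and the inequalities of Minkowski and
H\"older,
\begin{equation}\label{UI}
\|\phi^*\|_{J_n}^2=o(n)\quad\text{whenever }J_n\subset[1,n],\ \#J_n=o(n).
\end{equation}
In particular $\phi_n^*$ and $w_n$ are $o(\sqrt n)$. For a power series $P$ with
summable coefficients and $P(0)=0$, Parseval's identity gives
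\begin{equation}\label{Par}
\|P(L)f\|_n^2\le\max_{|s|=1}|P(s)|^2\sum_{-\infty<t<n}f_t^2 .
\end{equation}
Hence $\tr R_n\le K(n+Z_{n-1})$. Define the leverage $\kappa_t$ and the discounted
energy $W_n$ by
$$\kappa_t=\phi_t^TR_{t-1}^{-1}\phi_t,\qquad
W_n=\sum_{t=1}^n\frac{z_t^2}{1+\kappa_t}.$$
Since $1+\kappa_t=\det R_t/\det R_{t-1}$,
\begin{equation}\label{logdet}
\sum_{t=1}^n\frac{\kappa_t}{1+\kappa_t}\le\sum_{t=1}^n\log(1+\kappa_t)
\le K\log(n+1+Z_{n-1}).
\end{equation}
Completing the square at each step of \eqref{rec} gives the usual least squares
identity: for every $\theta$,
\begin{equation}\label{LS}
\sum_{t=1}^n\frac{e_t^2}{1+\kappa_t}+|\hth_n-\theta|_{R_n}^2
=\sum_{t=1}^n(Y_t-\theta^T\phi_t)^2+|\hth_0-\theta|_{R_0}^2 .
\end{equation}
Put $\tth_n=\hth_n-\theta^0$ and $g_t=(C(L)-1)z_t$, so that
\begin{equation}\label{pseudo}
Y_t=\theta^{0T}\phi_t+w_t-g_t .
\end{equation}
Take $\theta=\theta^0$ in \eqref{LS} and expand the squares. By (M1), (M2),
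\eqref{Par} and \eqref{logdet},
\begin{equation}\label{Lyap}
|\tth_n|_{R_n}^2+W_n\le\gamma^2Z_{n-1}
+K\{\log(n+1)+Z_{n-1}^{3/4}+W_n^{3/4}\}.
\end{equation}
This is the analogue of the Lyapunov inequality of Solo (1979) and Lai \& Wei
(1986). It is not sufficient here, because $W_n$ may be much smaller than $Z_n$.

The first lemma uses a device of Guo \& Chen (1991).

\begin{Lem}\label{L1}
Under $\Hb_{2.1}$--$\Hb_{2.3}$, both $\log(1+Z_n)$ and
$\sum_{t=1}^n\log(1+\kappa_t)$ are $o(\sqrt n)$.
\end{Lem}
\noindent\emph{Proof.} Put $v_t=e_t^2/(1+\kappa_t)$. Taking
$\theta=(0,\beta^T)^T$ in \eqref{LS} gives $\sum_{t=1}^nv_t=O(n)$. The
nonnegative numbers $\delta_t=\tr(R_{t-1}^{-1}-R_t^{-1})$ are summable, and
$$\kappa_t=\phi_t^TR_t^{-1}\phi_t+\phi_t^T(R_{t-1}^{-1}-R_t^{-1})\phi_t
\le1+\delta_t|\phi_t|^2 .$$
Let $T_t=1+t+\|e\|_t^2$. Then $|\phi_t|^2\le\tr R_t\le KT_{t-1}$, so
$T_t\le(1+Kv_t\delta_t)T_{t-1}+1+2v_t$. Since $\log(1+x)\le\sqrt x$,
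$$T_n\le O(n)\exp\Big(\sum_{t=1}^n\sqrt{Kv_t\delta_t}\Big).$$
For each fixed $t_0$, the Cauchy--Schwarz inequality bounds the terms with
$t>t_0$ by $K(n\sum_{t>t_0}\delta_t)^{1/2}$. Thus $\log T_n=o(\sqrt n)$. The
second claim follows from \eqref{logdet}. \hfill$\square$

\begin{Lem}[shrinkage]\label{L2}
Under $\Hb_{2.1}$--$\Hb_{2.3}$,
$$W_n\le\gamma^2\,\frac{nZ_n}{n+Z_n}+o(n).$$
\end{Lem}
\noindent\emph{Proof.} We have $W_n\le2\sum_{t=1}^nv_t+2\|w\|_n^2=O(n)$. Hence
(M1), (M2) and Lemma~\ref{L1} give
$$\sum_{t=1}^nv_t=\|w\|_n^2+W_n+o(n).$$
Fix $n$, put $\tau=n/(n+Z_n)$, and take
$\theta=(\tau c_1,\dots,\tau c_q,\beta^T)^T$ in \eqref{LS}. Then
$$Y_t-\theta^T\phi_t=w_t+(C(L)-1)f_t,\qquad f_t=(1-\tau)w_t-\tau z_t .$$
Apply (M1) to the three predictable sequences $z$, $(C(L)-1)z$ and $(C(L)-1)w$,
none of which depends on $n$. Since $\tau Z_n^{3/4}\le n^{3/4}$, we get
$\tau\langle z,w\rangle_n=o(n)$ and $\langle(C(L)-1)f,w\rangle_n=o(n)$. By
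\eqref{LS} and \eqref{Par},
$$W_n\le\gamma^2\|f\|_n^2+o(n)=\gamma^2\{(1-\tau)^2n+\tau^2Z_n\}+o(n).$$
The expression in braces equals $nZ_n/(n+Z_n)$. \hfill$\square$

\subsection{Excitation and leverage in cases (a), (c) and (d)}

Write $\vartheta=(\alpha^T,b^T)^T\in\R^q\times\R^r$ and
$K_0=2\sum_j(|D_j|+|H_j|)$. In case (c) we require from now on that
$\sqrt\mu\ge\max(1,2\cdot4^qK_0)$. In case (a), $K_0=0$.

\begin{Lem}\label{L3}
In cases (a) and (c), for all large $n$ and all $\vartheta$,
$$|\alpha|+\sqrt\mu\,|b|\le4^{q+1}n^{-1/2}|\vartheta|_{R_n}.$$
In case (d), $R_n\ge n\{(1-\gamma\sqrt\Lambda)^2-o(1)\}\Gamma$.
\end{Lem}
\noindent\emph{Proof.} Fix a rational $\delta\in(0,1]$. Let
$\check z_t=z_t1\{\kappa_t\le\delta\}$ for $t\ge1$ and $\check z_t=0$ otherwise.
This sequence is predictable, and by Lemma~\ref{L2}
$$\|\check z\|_n^2\le(1+\delta)W_n\le(1+\delta)\gamma^2n+o(n).$$
Put $\check e=w+\check z$ and $\check\phi=\phi^*+\Psi(L)\check z$. Let $I_n$ be
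the set of $t\in(\sqrt n,n]$ such that $\kappa_j\le\delta$ for all
$j\in[t-\sqrt n,t]$. By Lemma~\ref{L1}, only $o(\sqrt n)$ indices $j\le n$ have
$\kappa_j>\delta$. Hence $\#([1,n]\setminus I_n)=o(n)$. The coefficients of $\Psi$
decrease geometrically and $\max_{j\le n}|z_j|\le e^{o(\sqrt n)}$, so
$\max_{t\in I_n}|\phi_t-\check\phi_t|\to0$. Therefore
\begin{equation}\label{good}
\ell:=n^{-1/2}\|\vartheta^T\check\phi\|_{I_n}
\le n^{-1/2}|\vartheta|_{R_n}+o(1)|\vartheta| .
\end{equation}
Here and in the rest of the proof, $o(1)$ is uniform in $\vartheta$.

In case (d), $|\vartheta^T\Psi(s)|\le\sqrt\Lambda|\vartheta|_\Gamma$ for $|s|=1$.
So \eqref{UI}, \eqref{Par} and $\Hb_{2.5}$ give
$\ell\ge\{1-\gamma\sqrt{(1+\delta)\Lambda}-o(1)\}|\vartheta|_\Gamma$. Let
$\delta\downarrow0$.

In cases (a) and (c) take $\delta=1$. We have
\begin{equation}\label{split}
\vartheta^T\check\phi=\sum_{j=1}^q\alpha_jL^j\check e+b^Tm
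+b^T\{D(L)w+H(L)\check z\}.
\end{equation}
For large $n$, $\|L^j\check e\|_n\le3\sqrt n$, and the last term has norm at most
$K_0|b|\sqrt n$. For $1\le i\le j\le q$, (M1) gives
$n^{-1}\langle L^j\check e,L^iw\rangle_n\to\delta_{ij}$. By \eqref{UI} and the
Cauchy--Schwarz inequality, the same limit holds for the sum over $I_n$.
Likewise $\langle m,L^iw\rangle_{I_n}=o(n)$. Taking the inner product of
\eqref{split} with $L^iw$ over $I_n$ yields the first of the inequalities
$$|\alpha_i|\le X+3\sum_{j<i}|\alpha_j|,\qquad
\sqrt\mu\,|b|\le X+3\sum_{j=1}^q|\alpha_j|,$$
where $X=\ell+K_0|b|+o(1)|\vartheta|$. The second follows from \eqref{split}, the
triangle inequality and $\Hb_{2.4}$.

By induction $\sum_j|\alpha_j|\le(4^q-1)X/3$, and so $\sqrt\mu|b|\le4^qX$. Thus
$K_0|b|\le X/2$ and $X\le2\ell+o(1)|\vartheta|$. We obtain
$|\alpha|+\sqrt\mu|b|\le\frac83\,4^q\ell+o(1)|\vartheta|$. Insert \eqref{good} and
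absorb the remainder in the left-hand side. \hfill$\square$

\medskip
Put $\bar\kappa=\limsup\kappa_n$ and $\bar Z=\limsup Z_n/n$.

\begin{Lem}\label{L4}
In cases (a), (c) and (d), $\bar\kappa$ and $\bar Z$ are finite. In case (c),
$\bar Z$ is bounded by a constant depending only on $q$ and $H$. In all three
cases,
\begin{equation}\label{dich}
\bar Z=0\qquad\text{or}\qquad1+\bar Z\le\gamma^2(1+\bar\kappa).
\end{equation}
\end{Lem}
\noindent\emph{Proof.} Choose $\rho\in(0,1)$ with $H_j=O(\rho^j)$, and put
$S_t=\sum_{j\ge1}\rho^{j-1}z_{t-j}^2$. By \eqref{dec}, the Cauchy--Schwarz
inequality and Lemma~\ref{L3},
$$\kappa_t\le K_1S_t/t+o(1).$$
In case (c) the constant $K_1$ depends only on $q$ and $H$, because $\mu\ge1$.
Let $\zeta_t=W_t-W_{t-1}$. For large $n$ and $n/2\le t\le n$,
$$S_{t+1}=\rho S_t+(1+\kappa_t)\zeta_t
\le\rho\exp\{2K_1\zeta_t/(\rho n)\}S_t+2\zeta_t .$$
Since $W_n\le2n$ for large $n$, iteration gives
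$$S_{n+1}\le e^{4K_1/\rho}\big(\rho^{n/2}S_{\lceil n/2\rceil}+4n\big).$$
The first term in parentheses tends to zero by Lemma~\ref{L1}. Hence
$\bar\kappa\le4K_1e^{4K_1/\rho}$. Also $Z_n\le(1+\bar\kappa)W_n+o(n)$, so
$\bar Z\le1+\bar\kappa$. Along a sequence on which $Z_n/n\to\bar Z$,
Lemma~\ref{L2} now gives $\bar Z/(1+\bar\kappa)\le\gamma^2\bar Z/(1+\bar Z)$.
This is \eqref{dich}. \hfill$\square$

\medskip
To exclude the second alternative in \eqref{dich} we need a sharp bound on
$\bar\kappa$. Its algebraic part is the next lemma. The proof uses the ratio of
forward to backward prediction errors, as in fast least squares (Sayed, 2008).

\begin{Lem}\label{L5}
Let $(G_j)_{j\ge0}$ and $(\eta_j)_{j\ge0}$ be real and square summable, with
$G_0=1$, and put $G_j=0$ for $j<0$. For $\alpha\in\R^q$ let
$$Q(\alpha)=\sum_{j\ge0}\Big(\sum_{i=1}^q\alpha_iG_{j-i}\Big)^2
+\sum_{j\ge0}\Big(\sum_{i=1}^q\alpha_i\eta_{j+i}\Big)^2 .$$
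Then
$$\Big(\sum_{i=1}^q\alpha_i\eta_{i-1}\Big)^2
\le\Big(\sum_{j\ge1}G_j^2+\sum_{j\ge0}\eta_j^2\Big)Q(\alpha).$$
\end{Lem}
\noindent\emph{Proof.} For $0\le i,l\le q$ put
$$\mathbf T_{il}=\sum_{j\ge0}G_{j-i}G_{j-l},\qquad
\mathbf M_{il}=\mathbf T_{il}+\sum_{j\ge0}\eta_{j+i}\eta_{j+l}.$$
For $a=(a_0,\dots,a_q)^T$, the form $a^T\mathbf Ta$ is the squared norm of the
convolution $a*G$. Since $G_0=1$, it is positive definite and at least $a_0^2$.
The matrix $\mathbf T$ is symmetric and Toeplitz, so reversing $a$ does not change
the form. It is therefore also at least $a_q^2$.

Let $\mathbf M^-$ and $\mathbf M^+$ be obtained from $\mathbf M$ by deleting the
row and column of index $0$ and of index $q$, respectively. Then $\mathbf M^-$ is
the matrix of $Q$, and $\mathbf M^+=\mathbf M^-+\eta\eta^T$ with
$\eta=(\eta_0,\dots,\eta_{q-1})^T$. By Schur's determinant formula,
$$1+\eta^T(\mathbf M^-)^{-1}\eta=\frac{\det\mathbf M^+}{\det\mathbf M^-}
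=\frac{\min\{a^T\mathbf Ma:a_0=1\}}{\min\{a^T\mathbf Ma:a_q=1\}}
\le\mathbf M_{00}.$$
The Cauchy--Schwarz inequality gives
$(\alpha^T\eta)^2\le(\mathbf M_{00}-1)Q(\alpha)$, as claimed. \hfill$\square$

\begin{Lem}\label{L6}
In cases (a) and (c), $\sqrt{\bar\kappa}\le\eps+(1+\eps)\sqrt{\bar Z}$, where
$\eps=4^{q+1}K_0(1+\sqrt{\bar Z})/\sqrt\mu$. In particular
$\bar\kappa\le\bar Z$ in case (a).
\end{Lem}
\noindent\emph{Proof.} Assume $\bar\kappa>0$, and let $n\to\infty$ along a
sequence on which $\kappa_{n+1}\to\bar\kappa$. Put
$\vartheta_n=(\alpha_n^T,b_n^T)^T=(n/\kappa_{n+1})^{1/2}R_n^{-1}\phi_{n+1}$. Then
$$|\vartheta_n|_{R_n}^2=n,\qquad\vartheta_n^T\phi_{n+1}=(n\kappa_{n+1})^{1/2},
\qquad|\alpha_n|+\sqrt\mu|b_n|\le4^{q+1},$$
the last by Lemma~\ref{L3}. Since $\|e\|_n^2=O(n)$, a diagonal argument gives a
subsequence along which $\alpha_n\to\alpha$ and, for every $j\ge0$,
$$n^{-1}\langle e,L^jw\rangle_n\to G_j,\qquad n^{-1/2}e_{n-j}\to\eta_j .$$
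By (M1), $G_0=1$ and $\langle L^ie,L^jw\rangle_n=o(n)$ for $i>j$. Shifting the
range of summation by a fixed amount changes such a sum by
$O(\sqrt n)\,o(\sqrt n)$. So $n^{-1}\langle L^ie,L^jw\rangle_n\to G_{j-i}$ for all
$i,j\ge0$, with $G_j=0$ for $j<0$.

In $\R^n$, consider the vectors $n^{-1/2}L^jw$ and the coordinate vectors of
index $n-j$, for $j\ge0$. Since $w_n=o(\sqrt n)$, the Gram matrix of any fixed
finite number of them tends to the identity. Bessel's inequality therefore holds
in the limit. Applied to $n^{-1/2}z$, it gives
$$\sum_{j\ge1}G_j^2+\sum_{j\ge0}\eta_j^2\le\bar Z .$$
Next let
$$h_t=\sum_{i=1}^q\alpha_{n,i}e_{t-i}+b_n^Tm_t
=\vartheta_n^T\phi_t-b_n^T(x_t-m_t).$$
The inner product of $n^{-1/2}b_n^Tm$ with each of the above vectors tends to
zero. Also $\limsup n^{-1/2}\|b_n^T(x-m)\|_{n+1}\le\eps$. Bessel's inequality for
$n^{-1/2}h$ gives
$$Q(\alpha)\le\limsup n^{-1}\|h\|_n^2\le(1+\eps)^2,$$
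while
$$\sum_{i=1}^q\alpha_i\eta_{i-1}=\lim n^{-1/2}h_{n+1}\ge\sqrt{\bar\kappa}-\eps .$$
Now apply Lemma~\ref{L5}. \hfill$\square$

\subsection{Proof of Theorem \ref{T1}}

We first prove $Z_n=o(n)$ in each case. In cases (a), (c) and (d) we suppose that
$\bar Z>0$, so that the inequality in \eqref{dich} holds, and derive a
contradiction.

\subsubsection{Case (a)}

By Lemma~\ref{L6}, $1+\bar Z\le\gamma^2(1+\bar\kappa)\le\gamma^2(1+\bar Z)$. This
is impossible if $\gamma<1$.

If $\gamma=1$, it forces $\bar\kappa=\bar Z$. Call $t$ \emph{high} if
$\kappa_t>\bar Z/2$, and let $Z_n'$ be the sum of $z_t^2$ over the times
$1\le t\le n$ that are not high. Then
$$W_n\ge\frac{Z_n}{1+\bar Z}
+\Big(\frac1{1+\bar Z/2}-\frac1{1+\bar Z}\Big)Z_n'-o(n).$$
Let $n\to\infty$ along a sequence on which $Z_n/n\to\bar Z$. Lemma~\ref{L2} gives
$Z_n'=o(n)$. Since $Z_n-Z_{\lfloor n/2\rfloor}\ge\bar Zn/2-o(n)$, there is a high
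time in $(n/2,n]$.

Starting there, move to an earlier high time at distance at most $q$, for as long
as this is possible. By Lemma~\ref{L1} there are only $o(\sqrt n)$ high times up
to $n$. So we stop at a high time $t\in[n/3,n]$ such that none of
$t-1,\dots,t-q$ is high. Since $H=0$,
$$|\phi_t|^2\le2|\phi_t^*|^2+2Z_n'=o(n).$$
Lemma~\ref{L3} then gives $\kappa_t\to0$, although $t$ is high.

\subsubsection{Case (c)}

Lemma~\ref{L6} gives $1+\bar\kappa\le(1+2\eps)^2(1+\bar Z)$. By Lemma~\ref{L4},
$\eps\sqrt\mu$ is bounded in terms of $q,D,H$. Choose $\mu_0$ so large that
$\gamma(1+2\eps)<1$ for $\mu\ge\mu_0$. This contradicts \eqref{dich}.

\subsubsection{Case (d)}

By \eqref{Par}, $|\Psi(L)z_{n+1}|_{\Gamma^{-1}}^2\le\Lambda Z_n+K$. So
Lemma~\ref{L3} gives $\bar\kappa\le\Lambda\bar Z/(1-\gamma\sqrt\Lambda)^2$. Since
$\gamma\sqrt\Lambda<1/2$, we have $\gamma^2\bar\kappa<\bar Z$. Together with
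$\gamma\le1$, this contradicts \eqref{dich}.

\subsubsection{Case (b)}

We may assume $r\ge1$, by case (a). Let $R_t^x$ be the lower right $r\times r$
block of $R_t$, and put
$$\Delta_t=\frac{\det R_t}{\det R_t^x}=\min_b|(1,b^T)^T|_{R_t}^2,\qquad
\kappa_t'=\frac{\Delta_t}{\Delta_{t-1}}-1\ge0 .$$
Since $H=0$, $x_t$ is a subvector of $\phi_t^*$. By $\Hb_{2.5}$ and \eqref{UI},
$x_t^T(R_{t-1}^x)^{-1}x_t\to0$. Hence $1+\kappa_t=(1+\kappa_t')(1+o(1))$. The
bound on $\tr R_t$, and $\Hb_{2.5}$ with the triangle inequality, give
respectively
\begin{equation}\label{Delta}
\Delta_t\le K(t+Z_{t-1}),\qquad t\le K(\Delta_t+Z_t).
\end{equation}

Put $W_t'=\sum_{j=1}^tz_j^2/(1+\kappa_j')$ and fix $\tau\in(\gamma^2,1)$. By
\eqref{Lyap} there is a finite random $K_2>0$ such that
$$W_t'\le\tau(Z_{t-1}+K_2\log n),\qquad1\le t\le n,\quad n\ge2 .$$
Fix $n$ and let $U_t=K_2\log n+Z_t-W_t'$. The last inequality implies
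$z_t^2/(1+\kappa_t')\le\tau U_{t-1}$, and so
$$U_t=U_{t-1}+\frac{\kappa_t'z_t^2}{1+\kappa_t'}\le(1+\tau\kappa_t')U_{t-1}.$$
It also implies $U_n\ge(1-\tau)Z_n$. Therefore
\begin{equation}\label{prod}
Z_n\le K\log n\prod_{t=1}^n(1+\tau\kappa_t').
\end{equation}
In particular $Z_n\le K\Delta_n\log n$, and then \eqref{Delta} gives
$1+\kappa_{n+1}'\le K\log n$. For $x\ge0$,
$$\frac{1+\tau x}{1+x}\le\exp\Big\{-\frac{(1-\tau)x}{1+x}\Big\},\qquad
\frac x{1+x}\ge\frac{\log(1+x)}{1+\log(1+x)}.$$
So for large $n$ and all $t\le n$ we have
$1+\tau\kappa_t'\le(1+\kappa_t')^{1-\eps_n}$, where
$\eps_n=(1-\tau)/(2\log\log n)$. By \eqref{prod} and \eqref{Delta},
$$Z_n\le K(\Delta_n/\Delta_0)^{1-\eps_n}\log n
\le K(n+Z_n)\,n^{-\eps_n}\log n=o(n+Z_n).$$
Hence $Z_n=o(n)$.

\subsubsection{Consistency and rates}

In every case $\liminf\lambda_{\min}(R_n)/n>0$. This follows from Lemma~\ref{L3},
or in case (b) from $\Hb_{2.5}$, \eqref{dec} and $Z_n=o(n)$. So \eqref{Lyap} gives
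$\tth_n\to0$. Moreover $|\phi_n|^2=o(n)$, so $\kappa_n\to0$ and
$W_n\ge(1-o(1))Z_n-K$. Now \eqref{Lyap} becomes
$$|\tth_n|_{R_n}^2+(1-\gamma^2-o(1))Z_n\le K\log(n+1),$$
which gives both rates when $\gamma<1$. \hfill$\square$

\subsection{Proof of Theorem \ref{T2}}

Write $\tO(n^a)$ for a quantity that is $O(n^{a+\eps})$ a.s.\ for every $\eps>0$.
Here $\phi_t^*=(w_{t-1},\dots,w_{t-q})^T$. By Theorem~\ref{T1}(a), $Z_n=\tO(1)$
and $\tth_n=\tO(n^{-1/2})$. Since $\sum_tt^{-1-\eps}Ew_t^4<\infty$, we have
$\sum_{t=1}^nw_t^4/t=\tO(1)$ and $w_n=\tO(n^{1/4})$. Applying (M1) to $w_t$ and
to $w_t^2-1$ gives $R_n=nI+\tO(n^{1/2})$. By \eqref{pseudo}, the normal equations
are $R_n\tth_n=R_0\tth_0+\langle\phi,w-g\rangle_n$. Hence
\begin{equation}\label{normal}
n\tth_n=\langle\phi^*,w\rangle_n-\langle\phi^*,g\rangle_n+\tO(1).
\end{equation}

Put $X_n=\langle\phi^*,z\rangle_n$. For $1\le i\le j\le q$, (M1) gives
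$\langle L^iw,L^jz\rangle_n=\tO(1)$. For $j<i\le q$, this sum equals component
$i-j$ of $X_n$, up to boundary terms $\tO(n^{1/4})$. Therefore
\begin{equation}\label{cross}
\langle\phi^*,g\rangle_n=(\mathbf C-I)X_n+\tO(n^{1/4}).
\end{equation}
By \eqref{rec} and \eqref{pseudo}, $z_t+g_t=-\phi_t^T\tth_{t-1}$. We claim that
\begin{equation}\label{avg}
\sum_{t=1}^n\phi_t^*\phi_t^T\tth_{t-1}=\sum_{t=1}^n\tth_t+\tO(1).
\end{equation}
First, replacing $\phi_t$ by $\phi_t^*$ costs $\tO(1)$, by the Cauchy--Schwarz
inequality. Second, $|\tth_t-\tth_{t-1}|\le K|\phi_t||e_t|/t$. So replacing
$\tth_{t-1}$ and $\tth_t$ by $\tth_{t-q-1}$, for $t>q$, costs at most
$K\sum_{t=1}^n(1+w_t^4+z_t^4)/t=\tO(1)$. What remains consists of the sums
$$\sum_{t=q+1}^n(w_{t-i}w_{t-j}-\delta_{ij})\,\tth_{t-q-1,j},\qquad1\le i,j\le q .$$
After shifting the index by $\min(i,j)$, (M1) shows that each is $\tO(1)$. This
proves \eqref{avg}.

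By \eqref{cross} and \eqref{avg},
$\mathbf CX_n=-\sum_{t=1}^n\tth_t+\tO(n^{1/4})$. Hence
$\langle\phi^*,g\rangle_n=N\sum_{t=1}^n\tth_t+\tO(n^{1/4})$. Let
$(\mathcal Kf)_n=n^{-1}\sum_{t=1}^nf_t$ and $\xi_t=\phi_t^*w_t$. Then
\eqref{normal} reads
$$\big((I+N\mathcal K)\tth\big)_n=(\mathcal K\xi)_n+\tO(n^{-3/4}).$$
The operator $\mathcal K$ preserves the order $\tO(n^{-3/4})$, and $N^q=0$. We can
therefore invert by a finite series:
$$\sqrt n\,\tth_n=\sqrt n\sum_{j=0}^{q-1}(-N)^j(\mathcal K^{j+1}\xi)_n+o(1)
=n^{-1/2}\sum_{t=1}^nP_{nt}\xi_t+o(1),$$
where
$$P_{nt}=I+\sum_{j=1}^{q-1}(-N)^j
\sum_{t\le t_1\le\dots\le t_j\le n}\frac1{t_1\cdots t_j}.$$
These matrices are deterministic. Their norms are at most a constant times
$(1+\log(n/t))^q$, and $P_{nt}\to e^{N\log v}$ when $t/n\to v\in(0,1]$. By
dominated convergence, $n^{-1}\sum_tP_{nt}P_{nt}^T\to\Sigma$. Also
$n^{-2}\sum_t\|P_{nt}\|^4\to0$.

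The terms with $t\le q$ are negligible. For $t>q$, $E|\xi_t|^4$ is bounded, so
Lyapunov's condition holds. Further,
$E(\xi_t\xi_t^T\mid F_{t-1})=\phi_t^*\phi_t^{*T}$, and each entry of
$\phi_t^*\phi_t^{*T}-I$, $t>q$, is a centred uncorrelated sequence with bounded
variance. So the sum of the conditional covariances tends to $\Sigma$ in
probability. The martingale central limit theorem (Hall \& Heyde, 1980,
Corollary 3.1) and the Cram\'er--Wold device complete the proof. \hfill$\square$

\section{Verification of the assumptions}

Truncating $D$ and using (M1), we obtain
\begin{equation}\label{gram}
\frac1n\sum_{t=1}^n\phi_t^*\phi_t^{*T}=\sigma^2\Gamma_0
+{\rm diag}\Big(0,\frac1n\sum_{t=1}^nm_tm_t^T\Big)+o(1),
\end{equation}
where $\Gamma_0$ is the covariance matrix of
$(w_{t-1},\dots,w_{t-q},(D(L)w_t)^T)^T$ for a white noise of unit variance.

\subsection{Theorem \ref{T3}}

Solving \eqref{armax} for $y$ gives $\Hb_{2.3}$ with $H=0$. The nonzero components
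of $D$ are $s^jC/A$, $1\le j\le p$, and $m_t-\bar x_t\to0$. Cases (i) and (iv) are
then cases (a) and (d) of Theorem~\ref{T1}. Multiplying the input by $\lambda$
multiplies $\mu$ by $\lambda^2$ and leaves $D$ unchanged, so (iii) follows from
(c).

For (ii) we check $\Hb_{2.5}$. With an exciting input, \eqref{gram} allows us to
take $\Gamma=\Gamma_0+{\rm diag}(0,\mu I)$, which is positive definite. Without
input, a null vector of $\Gamma_0$ gives an identity $\alpha A+PC=0$ with
$\alpha\in\R$ and $\deg P<p$. Since $A$ has degree $p$ and is coprime with $C$,
this forces $P=0$ and $\alpha=0$. So we can take $\Gamma=\Gamma_0$, and (b)
applies. \hfill$\square$

\subsection{Theorem \ref{T4}}

The control law makes the prediction error
$y_t-b_0u_{t-1}-\widehat\pi_{t-1}^T\phi_t$ equal to $y_t$. Put
$$Y_t=A(L)y_t-b_0u_{t-1},\qquad x_t=(u_{t-2},\dots,u_{t-k-1})^T,$$
and $\hth_t=\widehat\pi_t+(a_1,\dots,a_q,0,\dots,0)^T$. Then \eqref{model} and
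\eqref{rec} hold with $e_t=y_t$ and $\beta=(b_1,\dots,b_k)^T$, and
$\hth_t-\theta^0=\widehat\pi_t-\pi^0$. Since $y=w+z$, equation \eqref{armax} gives
\begin{equation}\label{input}
B(L)u_{t-1}=(A(L)-C(L))w_t+A(L)z_t .
\end{equation}
Thus $\Hb_{2.3}$ holds with the stated $D$ and $H$, and with $m_t\to0$. By
\eqref{gram}, $\Hb_{2.5}$ holds whenever $\Gamma$ is invertible. Apply case (a) or
(d) of Theorem~\ref{T1}, and Theorem~\ref{T2}. The bound on the input follows from
\eqref{input} and the stability of $1/B$. \hfill$\square$

\subsection{The examples}

For the MA(2) model, $\gamma=|c_1|+|c_2|$. The only possibly nonzero entry of $N$
is $N_{21}=-c_1$. Hence $e^{N\log v}=I+N\log v$ and $\Sigma=I-N-N^T+2NN^T$. For
the seasonal model, $\gamma=|c|$.

In Example 2, $D(s)=-(2+c)s^2/(1-s/2)$, so $\Gamma={\rm diag}(1,4(2+c)^2/3)$. The
function $H(s)=s(1-2s)/(1-s/2)$ has modulus $2$ on the unit circle, which gives the
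stated $\Lambda$. For $|c|\le1/3$ we have $4c^2\Lambda\le208/225<1$.

\end{appendices}

\end{document}
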